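\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Precise Heat Kernel Estimates on H-type Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the two-sided estimate
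\[
p_1(x,z)\asymp \frac{(1+d)^{2n-m-1}}{(1+\abs{x}d)^{n-\frac12}}\,e^{-\frac{d^2}{4}}
\]
of Eldredge and H.-Q. Li for the subelliptic heat kernel on an H-type group $\R^{2n}\times\R^m$, where $d$ is the Carnot-Carath\'eodory distance from the identity. The kernel is written as a mixture of Gaussians. A change of measure produces the exponential factor, and polar coordinates produce the polynomial one. A single argument covers every point of the group and every dimension of the center. It also gives two-sided bounds for the horizontal and vertical gradients on the whole group.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The H-type groups of Kaplan \cite{kaplan} are among the few subriemannian spaces whose heat kernel is known everywhere up to a constant factor. On such a group $G=\R^{2n}\times\R^m$ one has
\begin{equation}\label{intro}
p_1(x,z)\asymp \frac{(1+d)^{2n-m-1}}{(1+\abs{x}d)^{n-\frac12}}\,e^{-\frac{d^2}{4}},
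\end{equation}
where $d=d(x,z)$ is the Carnot-Carath\'eodory distance from the identity. This was proved by Eldredge \cite{eldredge} and independently by H.-Q. Li \cite{li-htype}. Together with a bound on $\nabla p_1$, it is the main input to the gradient inequality for the heat semigroup \cite{eldredge-gradient,hu-li}. Here we give a short proof of (\ref{intro}), stated as Theorem \ref{main}. We also prove the gradient estimates of \cite{eldredge}, in Theorem \ref{gradient}, without the restriction to points far from the identity.

For Heisenberg groups ($m=1$), asymptotics were found by Gaveau \cite{gaveau} and by Hueber and M\"uller \cite{hueber-muller}. The upper bound is due to Beals, Gaveau and Greiner \cite{bgg}, and the two-sided bound to Li \cite{li-heisenberg}. These works, like \cite{eldredge,li-htype} and the later asymptotic analysis of Bruno and Calzi \cite{bruno-calzi}, study an oscillatory integral for $p_1$. Its saddle point approaches a pole as $\abs{z}/\abs{x}^2\to\infty$, so several regions need separate treatment. In \cite{eldredge}, steepest descent handles one region, a Hankel expansion and a residue handle two more when $m$ is odd, and even $m$ is reached by descent from $m+1$. Li and Zhang \cite{li-zhang} found another route for $m=1$, by convolution in the central variable, which takes the estimate on the three-dimensional group as given.

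We work with a positive integrand instead. For fixed $x$, the function $p_1(x,\cdot)$ is a mixture of centered Gaussians whose standard deviation $\rho$ is the norm of a Gaussian vector in $\ell^2$. Reweighting that vector by a factor $e^{\theta^2\rho^2/2}$ extracts $e^{-d^2/4}$ exactly and leaves the vector Gaussian. Only its first $2n$ coordinates can then have large variance, and integrating them in polar coordinates gives the polynomial factor in (\ref{intro}). The proof of (\ref{intro}) involves no contour, no asymptotic expansion and no division into regions, and the parity of $m$ plays no role.

The ingredients have a history. The mixture representation comes from L\'evy's series for the stochastic area \cite{levy}. Normal variance mixtures are used to simulate that area by Wiktorsson \cite{wiktorsson}, and Driver, Eldredge and Melcher \cite{dem} express heat kernels on Heisenberg-like groups as averages of Gaussian densities. The reweighting is Cram\'er's exponential change of measure \cite{cramer}, the real counterpart of moving a contour to the saddle point. The closest analytic precedent we know is \cite[Proposition 1]{li-zhang}, adapted from \cite{li-grushin}, which turns a model oscillatory integral near the pole into a positive integral of a Bessel function. What we add is the observation that, after the change of measure, the full mixture can be estimated directly and uniformly on $G$.

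The only facts about $G$ that we quote are the classical integral formula (\ref{formula}) for $p_t$ and the continuity of $d$. In particular, we include a proof of the formula for $d$.

\section{H-type groups}

We use the coordinates and normalizations of \cite{eldredge}.

\begin{definition}
Let $n,m\ge1$, and let $[\cdot,\cdot]:\R^{2n}\times\R^{2n}\to\R^m$ be bilinear and skew-symmetric. For $z\in\R^m$ define $J_z$ by $\inner{J_zx}{y}=\inner{z}{[x,y]}$. If $J_z$ is orthogonal for every unit vector $z$, then $G=\R^{2n}\times\R^m$ with the product
\[
(x,z)\circ(x',z')=\bigl(x+x',\,z+z'+\tfrac12[x,x']\bigr)
\]
is called an \emph{H-type group}.
\end{definition}

Each $J_z$ is skew-symmetric, and polarizing $\abs{J_zx}=\abs{z}\abs{x}$ in $z$ gives $\inner{J_zx}{J_wx}=\inner{z}{w}\abs{x}^2$. Hence
\begin{equation}\label{J}
J_z^2=-\abs{z}^2I,\qquad \inner{J_zx}{x}=0,\qquad [x,J_zx]=\abs{x}^2z.
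\end{equation}
For $x\ne0$ the map $z\mapsto J_zx$ embeds $\R^m$ in $x^\perp$, so $m\le 2n-1$.

Let $X_1,\dots,X_{2n}$ be the left-invariant vector fields equal to $\partial/\partial x^1,\dots,\partial/\partial x^{2n}$ at the identity. In terms of the Euclidean gradients $\nabla_x$ and $\nabla_z$, the horizontal gradient is
\begin{equation}\label{nabla}
\nabla f=(X_1f,\dots,X_{2n}f)=\nabla_xf+\tfrac12J_{\nabla_zf}\,x.
\end{equation}

\begin{notation}
We write $u\lesssim v$ if $u\le Cv$, and $u\asymp v$ if $u\lesssim v\lesssim u$. The constants depend only on $n$, $m$ and, where it appears, the exponent $j$.
\end{notation}

\section{Subriemannian geometry}

A horizontal path from the identity to $(x,z)$ is determined by its projection, an absolutely continuous path $\xi:[0,1]\to\R^{2n}$ with
\begin{equation}\label{admissible}
\xi(0)=0,\qquad \xi(1)=x,\qquad \frac12\int_0^1[\xi,\dot\xi]\,dt=z.
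\end{equation}
The \emph{Carnot-Carath\'eodory distance} $d=d(x,z)$ is the infimum of the lengths of such $\xi$. Equivalently, $d^2$ is the infimum of the energies $\int_0^1\abs{\dot\xi}^2dt$. It is a continuous function on $G$ \cite[Chapter 2]{montgomery}, and it satisfies $d(ax,a^2z)=a\,d(x,z)$ for $a>0$.

We shall use Euler's expansions
\begin{equation}\label{euler}
\frac{\theta}{\sin\theta}=\prod_{k\ge1}\Bigl(1-\frac{\theta^2}{\pi^2k^2}\Bigr)^{-1},
\qquad
\theta\cot\theta=1-2\sum_{k\ge1}\frac{\theta^2}{\pi^2k^2-\theta^2},
\end{equation}
both for $\theta\in[0,\pi)$ and for imaginary $\theta$. Differentiating the second gives
\begin{equation}\label{nu}
\nu(\theta):=\frac{\theta}{\sin^2\theta}-\cot\theta=4\theta\sum_{k\ge1}\frac{\pi^2k^2}{(\pi^2k^2-\theta^2)^2},
\end{equation}
so $\nu$ is an increasing bijection from $[0,\pi)$ to $[0,\infty)$. For $x\neq0$, define $\theta=\theta(x,z)\in[0,\pi)$ by
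\begin{equation}\label{theta}
4\abs{z}=\abs{x}^2\nu(\theta).
\end{equation}

The next formula is well known; see \cite{gaveau,bgg,eldredge}. Our proof follows Hurwitz's proof of the isoperimetric inequality.

\begin{theorem}\label{distance}
If $x\ne0$, then $d=\abs{x}\,\theta/\sin\theta$. Equivalently, $d^2=\abs{x}^2\theta\cot\theta+4\theta\abs{z}$.
\end{theorem}

\begin{proof}
The two forms agree by (\ref{nu}) and (\ref{theta}). If $z=0$, the straight segment is optimal. Otherwise put $J=J_{z/\abs{z}}$ and
\[
\xi_0(t)=\frac{\sin\theta t}{\sin\theta}\,e^{\theta(t-1)J}x,
\qquad\text{so that}\qquad
\dot\xi_0(t)=\frac{\theta}{\sin\theta}\,e^{\theta(2t-1)J}x,\qquad \ddot\xi_0=2\theta J\dot\xi_0.
\]
By (\ref{J}),
\[
\frac12\int_0^1[\xi_0,\dot\xi_0]\,dt=\frac{\theta\abs{x}^2}{2\sin^2\theta}\int_0^1\sin^2\theta t\,dt\;\frac{z}{\abs{z}}=\frac{\abs{x}^2\nu(\theta)}{4}\,\frac{z}{\abs{z}}=z.
\]
Thus $\xi_0$ satisfies (\ref{admissible}), and its energy is $(\abs{x}\theta/\sin\theta)^2$.

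Consider the quadratic form $Q(\xi)=\int_0^1(\abs{\dot\xi}^2-2\theta\inner{J\xi}{\dot\xi})\,dt$. On paths satisfying (\ref{admissible}) it equals the energy minus $4\theta\abs{z}$. Write any such path of finite energy as $\xi_0+\eta$, with $\eta(0)=\eta(1)=0$. Integration by parts and $\ddot\xi_0=2\theta J\dot\xi_0$ give $Q(\xi_0+\eta)=Q(\xi_0)+Q(\eta)$. If $\bar\eta$ is the mean of $\eta$, Wirtinger's inequality gives
\[
\int_0^1\inner{J\eta}{\dot\eta}\,dt=\int_0^1\inner{J(\eta-\bar\eta)}{\dot\eta}\,dt\le\frac1{2\pi}\int_0^1\abs{\dot\eta}^2dt.
\]
Since $\theta<\pi$, we get $Q(\eta)\ge0$. So $\xi_0$ has the least energy.
\end{proof}

\begin{corollary}\label{size}
On $G$ we have $\abs{x}\le d$ and $2\abs{z}\le d^2\le\abs{x}^2+4\pi\abs{z}$.
\end{corollary}

\begin{proof}
A path of length $\ell$ satisfying (\ref{admissible}) has $\abs{x}\le\ell$ and $2\abs{z}\le\int_0^1\abs{\xi}\abs{\dot\xi}\,dt\le\ell^2$. The last inequality of the statement follows from Theorem \ref{distance}, the bound $\theta\cot\theta\le1$, and continuity.
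\end{proof}

\section{The sublaplacian and heat kernel estimates}

The \emph{heat kernel} $p_t$ is the convolution kernel of $e^{tL}$, where $L=\sum_iX_i^2$ is the sublaplacian. It is given by the classical formula \cite{gaveau,hulanicki,cygan,randall}
\begin{equation}\label{formula}
p_t(x,z)=(2\pi)^{-m}(4\pi)^{-n}\int_{\R^m}e^{i\inner{\lambda}{z}-\frac14\abs{x}^2\abs{\lambda}\coth(t\abs{\lambda})}\Bigl(\frac{\abs{\lambda}}{\sinh(t\abs{\lambda})}\Bigr)^nd\lambda.
\end{equation}
In particular, $p_t$ is smooth and $p_t(x,z)=t^{-m-n}p_1(t^{-1/2}x,t^{-1}z)$.

\begin{theorem}\label{main}
For all $(x,z)\in G$,
\[
p_1(x,z)\asymp\frac{(1+d)^{2n-m-1}}{(1+\abs{x}d)^{n-\frac12}}\,e^{-\frac14d^2}.
\]
\end{theorem}

\begin{corollary}\label{alltimes}
For all $(x,z)\in G$ and $t>0$,
\[
p_t(x,z)\asymp t^{-m-n}\,\frac{1+(t^{-1/2}d)^{2n-m-1}}{1+(t^{-1}\abs{x}d)^{n-\frac12}}\,e^{-\frac{d^2}{4t}}.
\]
\end{corollary}

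\begin{proof}
Both exponents are nonnegative, and $(1+u)^a\asymp1+u^a$ on $[0,\infty)$ for fixed $a\ge0$. Now use the scaling of $p_t$ and $d$.
\end{proof}

\begin{theorem}\label{gradient}
For all $(x,z)\in G$,
\[
\abs{\nabla p_1}\asymp\abs{x}\,\frac{(1+d)^{2n-m+1}}{(1+\abs{x}d)^{n+\frac12}}\,e^{-\frac14d^2},
\qquad
\abs{\nabla_zp_1}\asymp\frac{\abs{z}}{(1+d)^2}\,p_1.
\]
In particular, $\abs{\nabla p_1}\lesssim(1+d)p_1$ and $\abs{\nabla_zp_1}\lesssim p_1$.
\end{theorem}

These statements contain Theorems 4.2, 4.4 and 4.5 and Corollary 4.3 of \cite{eldredge}. Theorem \ref{main} is proved in Sections \ref{measure-sec} and \ref{polar-sec}, and Theorem \ref{gradient} in Section \ref{shift-sec}. Both sides of each estimate are continuous on $G$, so we assume from now on that $x\ne0$.

\section{Change of measure}\label{measure-sec}

Let $\bn=(n_k)_{k\ge1}$ be a sequence with $n_k\in\{n,n+1\}$. Theorem \ref{main} needs only the constant sequence $n_k=n$. The others require no extra work and will give the gradient estimate. All constants are uniform in $\bn$.

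Let $Y=(Y_k)_{k\ge1}$ be the coordinates on $\prod_k\R^{2n_k}$, and regard $x$ as a vector in each $\R^{2n_k}$ by appending zeros if necessary. For real $s<\pi^2$, let $\Prob_s$ be the probability measure under which the $Y_k$ are independent Gaussian vectors with
\begin{equation}\label{law}
\E_sY_k=\frac{\pi k\,x}{\pi^2k^2-s},\qquad \operatorname{Cov}_s(Y_k)=\frac{I}{\pi^2k^2-s}.
\end{equation}
Write $\norm{\cdot}$ for the $\ell^2$ norm, and set
\[
\rho=\norm{Y},\qquad V=(Y_k)_{k\ge2},\qquad A(s)=\prod_{k\ge1}\Bigl(1-\frac{s}{\pi^2k^2}\Bigr)^{-n_k}.
\]
Since $\E_s\rho^2<\infty$, we have $0<\rho<\infty$ almost surely.

\begin{lemma}\label{tilt}
For $s<\pi^2$,
\[
e^{-\frac14\abs{x}^2}e^{\frac12s\rho^2}\,d\Prob_0=A(s)\,e^{-\frac14\abs{x}^2\sqrt s\cot\sqrt s}\,d\Prob_s.
\]
\end{lemma}

\begin{proof}
Let $\gamma_{k,s}$ be the density of $Y_k$ under $\Prob_s$. Completing the square gives
\[
e^{\frac12s\abs{w}^2}\gamma_{k,0}(w)=\Bigl(1-\frac{s}{\pi^2k^2}\Bigr)^{-n_k}\exp\Bigl(\frac{\abs{x}^2}{2}\,\frac{s}{\pi^2k^2-s}\Bigr)\gamma_{k,s}(w).
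\]
Multiply over $k\le N$ and integrate against a bounded nonnegative function of finitely many coordinates. Let $N\to\infty$, using monotone convergence if $s\ge0$ and bounded convergence if $s<0$. The series in the exponent is summed by (\ref{euler}).
\end{proof}

As $s\uparrow\pi^2$ the variance of $Y_1$ blows up, but $V$ stays under control.

\begin{lemma}\label{tail}
Let $q>0$ and $0\le s<\pi^2$. Then $\E_se^{\pi^2\norm{V-\E_sV}^2}$ and $\E_s\norm{V}^{-q}$ are bounded by a constant depending only on $n$ and $q$.
\end{lemma}

\begin{proof}
The first expectation equals
\[
\prod_{k\ge2}\Bigl(1-\frac{2\pi^2}{\pi^2k^2-s}\Bigr)^{-n_k}\le\prod_{k\ge2}\Bigl(1-\frac{2}{k^2-1}\Bigr)^{-n-1}<\infty.
\]
For the second, fix an integer $N>q/2$. The vector $(Y_2,\dots,Y_{N+1})$ has norm at most $\norm{V}$ and dimension greater than $q$, so $\abs{w}^{-q}$ is integrable near the origin of its space. Its coordinates have variance at least $\pi^{-2}(N+1)^{-2}$, so its density is bounded in terms of $n$ and $N$.
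\end{proof}

For an integer $j\ge1$, define
\begin{equation}\label{hdef}
h_j^{\bn}(x,z)=e^{-\frac14\abs{x}^2}\,\E_0\Bigl[\rho^{-j}e^{-\abs{z}^2/2\rho^2}\Bigr].
\end{equation}
This is finite by Lemma \ref{tail}, since $\rho\ge\norm{V}$. We now apply Lemma \ref{tilt} twice: with $s=-\abs{\lambda}^2$ to recognize the heat kernel, and with $s=\theta^2$ to extract $e^{-d^2/4}$.

\begin{proposition}\label{mixture}
We have
\begin{equation}\label{fourier}
h_m^{\bn}(x,z)=(2\pi)^{-m/2}\int_{\R^m}e^{i\inner{\lambda}{z}-\frac14\abs{x}^2\abs{\lambda}\coth\abs{\lambda}}A(-\abs{\lambda}^2)\,d\lambda.
\end{equation}
In particular, $p_1=(2\pi)^{-m/2}(4\pi)^{-n}h_m^{\bn}$ when $n_k=n$ for all $k$.
\end{proposition}

\begin{proof}
Insert $\rho^{-m}e^{-\abs{z}^2/2\rho^2}=(2\pi)^{-m/2}\int_{\R^m}e^{i\inner{\lambda}{z}-\frac12\abs{\lambda}^2\rho^2}d\lambda$ into (\ref{hdef}). Fubini's theorem applies because $\E_0\rho^{-m}<\infty$, and Lemma \ref{tilt} evaluates the inner expectation. For the constant sequence, (\ref{euler}) gives $A(-\abs{\lambda}^2)=(\abs{\lambda}/\sinh\abs{\lambda})^n$, and we recover (\ref{formula}).
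\end{proof}

With $\theta$ as in (\ref{theta}), write $\Prob=\Prob_{\theta^2}$, $\E=\E_{\theta^2}$, $A=A(\theta^2)$ and $R=\norm{\E Y}$.

\begin{proposition}\label{exact}
We have
\[
h_j^{\bn}(x,z)=e^{-\frac14d^2}A\,\E F,\qquad\text{where}\quad F=\rho^{-j}\exp\Bigl(-\frac{\theta^2}{2}\Bigl(\rho-\frac{R^2}{\rho}\Bigr)^2\Bigr).
\]
\end{proposition}

\begin{proof}
By (\ref{law}), (\ref{nu}) and (\ref{theta}), $\theta R^2=\frac14\abs{x}^2\nu(\theta)=\abs{z}$. Hence
\[
\frac{\abs{z}^2}{2\rho^2}+\frac{\theta^2\rho^2}{2}=\theta\abs{z}+\frac{\theta^2}{2}\Bigl(\rho-\frac{R^2}{\rho}\Bigr)^2.
\]
Lemma \ref{tilt} now gives $h_j^{\bn}=A\,e^{-\frac14\abs{x}^2\theta\cot\theta-\theta\abs{z}}\,\E F$. The exponent is $-\frac14d^2$ by Theorem \ref{distance}.
\end{proof}

\section{Polar coordinates}\label{polar-sec}

By Proposition \ref{mixture}, Theorem \ref{main} is the case $j=m$, $n_k=n$ of the following.

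\begin{theorem}\label{general}
For each $j\ge1$, uniformly in $\bn$ and $(x,z)$,
\[
h_j^{\bn}(x,z)\asymp\frac{(1+d)^{2n_1-j-1}}{(1+\abs{x}d)^{n_1-\frac12}}\,e^{-\frac14d^2}.
\]
\end{theorem}

We must estimate $A\,\E F$. Under $\Prob$, each coordinate of $Y_1$ has variance $\sigma^2=(\pi^2-\theta^2)^{-1}$. Put
\[
b=\abs{\E Y_1}=\pi\sigma^2\abs{x},\qquad \delta=\bigl\lvert\abs{Y_1}-b\bigr\rvert,\qquad D=\norm{V-\E V}.
\]
In the product (\ref{euler}) for $\theta/\sin\theta$, the first factor is $\pi^2\sigma^2$. The product of the others lies between $1$ and $\prod_{k\ge2}(1-k^{-2})^{-1}=2$. Therefore
\begin{equation}\label{scales}
A\asymp\sigma^{2n_1},\qquad d\asymp b.
\end{equation}
Also $\abs{\E Y_k}\le b/k$ by (\ref{law}), so
\begin{equation}\label{dominant}
\norm{\E V}\le b,\qquad R\le2b.
\end{equation}
Thus the first block carries a fixed share of the mean. It follows that $\abs{\rho-R}$ is comparable to $\delta$, up to an error of size $D$.

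\begin{lemma}\label{shell}
We have $\abs{\rho-R}\le\delta+D$ and $\delta\le3(\abs{\rho-R}+D)$.
\end{lemma}

\begin{proof}
Let $\rho'=\norm{(Y_1,\E V)}$, so that $\abs{\rho-\rho'}\le D$. Since $\rho'^2-R^2=\abs{Y_1}^2-b^2$,
\[
\abs{\rho'-R}=\delta\,\frac{\abs{Y_1}+b}{\rho'+R}.
\]
By (\ref{dominant}), $\abs{Y_1}+b\le\rho'+R\le\abs{Y_1}+3b$. So the fraction lies in $[\frac13,1]$.
\end{proof}

The polynomial factor in the theorem comes from the law of $\abs{Y_1}$. Let
\[
g(r)=\Bigl(\frac{r^2}{1+\abs{x}r}\Bigr)^{n_1-\frac12},\qquad r>0.
\]
This function is increasing, and $g(ar)\le a^{2n_1-1}g(r)$ for $a\ge1$.

\begin{lemma}\label{radial}
The density $f$ of $\abs{Y_1}$ under $\Prob$ satisfies $Af(r)\asymp g(r)\,e^{-\frac12(\pi^2-\theta^2)(r-b)^2}$ for $r>0$.
\end{lemma}

\begin{proof}
If $w\in\R^{2n_1}$ has length $r$ and makes an angle $\varphi$ with $x$, then $\abs{w-\E Y_1}^2=(r-b)^2+4rb\sin^2(\varphi/2)$. Since $b/\sigma^2=\pi\abs{x}$, polar coordinates give
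\[
f(r)=c_{n_1}\,\sigma^{-2n_1}r^{2n_1-1}e^{-(r-b)^2/2\sigma^2}\int_0^\pi e^{-2\pi\abs{x}r\sin^2(\varphi/2)}\sin^{2n_1-2}\varphi\,d\varphi.
\]
The integral is comparable to $(1+\abs{x}r)^{\frac12-n_1}$. For the upper bound, use $\sin(\varphi/2)\ge\varphi/\pi$ and $\sin\varphi\le\varphi$, and rescale $\varphi$. For the lower bound, keep only $\varphi\le(1+\abs{x}r)^{-1/2}$, where the exponential is at least $e^{-\pi/2}$ and $\sin\varphi\ge\varphi/2$. Now apply (\ref{scales}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We have $b\asymp d$. We also have $1+\abs{x}(1+d)\asymp1+\abs{x}d$, because $\abs{x}\le1+\abs{x}^2\le1+\abs{x}d$. By Proposition \ref{exact}, it is therefore enough to show
\begin{equation}\label{goal}
A\,\E F\asymp(1+b)^{-j}g(1+b).
\end{equation}
Both bounds use the identity $\abs{\rho-R^2/\rho}=\abs{\rho-R}(1+R/\rho)$ and the independence of $Y_1$ and $V$.

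\emph{Lower bound.} By Lemma \ref{tail} and Markov's inequality, there is $D_0$, depending only on $n$, with $\Prob(D\le D_0)\ge\frac12$. Consider the event
\[
\{D\le D_0\}\cap\{b+1\le\abs{Y_1}\le b+2\}.
\]
On it, $\rho\ge1+b\ge R/2$, and $\abs{\rho-R}\le2+D_0$ by Lemma \ref{shell}. So $\rho\asymp1+b$ and $\abs{\rho-R^2/\rho}\le3(2+D_0)$, whence $F\gtrsim(1+b)^{-j}$. By Lemma \ref{radial},
\[
A\,\E F\gtrsim(1+b)^{-j}\int_{b+1}^{b+2}Af(r)\,dr\gtrsim(1+b)^{-j}g(1+b).
\]

\emph{Upper bound.} From $1+b\le\rho+1+\delta$ and $\rho\ge\norm{V}$ we get
\[
\frac{1+b}{\rho}\le(1+\delta)\bigl(1+\norm{V}^{-1}\bigr).
\]
By Lemma \ref{shell}, $(\rho-R^2/\rho)^2\ge(\rho-R)^2\ge\delta^2/18-D^2$. Together these give
\[
F\le(1+b)^{-j}\cdot\bigl(1+\norm{V}^{-1}\bigr)^je^{\pi^2D^2/2}\cdot(1+\delta)^je^{-\theta^2\delta^2/36}.
\]
The middle factor depends only on $V$. Its expectation is bounded, by Lemma \ref{tail} and the Cauchy-Schwarz inequality. The last factor depends only on $\abs{Y_1}$, and we integrate it using Lemma \ref{radial}. With $u=r-b$ we have $r\le(1+\abs{u})(1+b)$, so $g(r)\le(1+\abs{u})^{2n_1-1}g(1+b)$. Hence
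\[
A\,\E F\lesssim(1+b)^{-j}g(1+b)\int_\R(1+\abs{u})^{j+2n_1-1}\exp\Bigl(-\Bigl(\frac{\theta^2}{36}+\frac{\pi^2-\theta^2}{2}\Bigr)u^2\Bigr)du.
\]
The coefficient of $u^2$ is at least $\pi^2/36$ for every $\theta\in[0,\pi)$. So the integral is bounded, and (\ref{goal}) follows.
\end{proof}

\section{Dimension shifts}\label{shift-sec}

The derivatives of $p_1$ are combinations of the functions $h_j^{\bn}$, so Theorem \ref{gradient} needs no further analysis of integrals. Write $h_j$ for $h_j^{\bn}$ when $\bn$ is the constant sequence $n$. Write $h_j^{(k)}$ when only the $k$th entry is raised to $n+1$, and put
\[
\tilde h_j=\sum_{k\ge1}\frac{2}{\pi^2k^2}\,h_j^{(k)},\qquad K=\frac{(1+d)^2}{1+\abs{x}d}.
\]
Note that $1\le K\le(1+d)^2$. By Theorem \ref{general}, $h_j^{(1)}\asymp Kh_j$, and $h_j^{(k)}\asymp h_j$ uniformly for $k\ge2$. Thus
\begin{equation}\label{ratios}
h_j\asymp(1+d)^{m-j}h_m,\qquad \tilde h_j\asymp K(1+d)^{m-j}h_m.
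\end{equation}

\begin{lemma}\label{derivatives}
We have
\[
\nabla_zh_m=-h_{m+2}\,z,\qquad \nabla_xh_m=-\tfrac12\bigl(h_m+m\tilde h_{m+2}-\abs{z}^2\tilde h_{m+4}\bigr)\,x.
\]
\end{lemma}

\begin{proof}
Lemma \ref{tail} allows us to differentiate (\ref{hdef}) in $z$. This gives the familiar relation $\nabla_zh_j^{\bn}=-h_{j+2}^{\bn}\,z$ between radial functions in dimensions $j$ and $j+2$. Applying it twice,
\begin{equation}\label{laplace}
-\Delta_zh_m^{\bn}=m\,h_{m+2}^{\bn}-\abs{z}^2h_{m+4}^{\bn}.
\end{equation}
Applying $\nabla_x$ to (\ref{fourier}) multiplies the integrand by $-\frac12\abs{\lambda}\coth\abs{\lambda}\;x$. By (\ref{euler}),
\[
\abs{\lambda}\coth\abs{\lambda}=1+\sum_{k\ge1}\frac{2}{\pi^2k^2}\,\abs{\lambda}^2\Bigl(1+\frac{\abs{\lambda}^2}{\pi^2k^2}\Bigr)^{-1}.
\]
In the $k$th term, the factor $\abs{\lambda}^2$ acts as $-\Delta_z$, and the last factor raises $n_k$ by one. The terms are nonnegative with sum at most $1+\abs{\lambda}$, so we may integrate term by term:
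\[
\nabla_xh_m=-\frac12\Bigl(h_m-\sum_{k\ge1}\frac{2}{\pi^2k^2}\,\Delta_zh_m^{(k)}\Bigr)x.
\]
Now use (\ref{laplace}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
Put
\[
\tau=\frac{\abs{z}\,h_{m+2}}{h_m},\qquad \alpha=1+\frac{m\,\tilde h_{m+2}}{h_m},\qquad \beta=\frac{\abs{z}^2\,\tilde h_{m+4}}{h_m}.
\]
Since $p_1$ is a constant multiple of $h_m$, Lemma \ref{derivatives} together with (\ref{nabla}) and (\ref{J}) gives
\[
\abs{\nabla_zp_1}=\tau\,p_1,\qquad \abs{\nabla p_1}=\tfrac12\abs{x}\sqrt{(\alpha-\beta)^2+\tau^2}\;p_1.
\]
By (\ref{ratios}) and Corollary \ref{size},
\[
\tau\asymp\frac{\abs{z}}{(1+d)^2}\lesssim1,\qquad \alpha\asymp1,\qquad \beta\asymp\tau^2K.
\]
This proves the statements about $\nabla_zp_1$.

For $\nabla p_1$, we show that $\abs{\alpha-\beta}+\tau\asymp K$. By Corollary \ref{size}, $K\asymp1$ when $\abs{z}\le1+\abs{x}^2$, and $\tau\asymp1$ otherwise. In both cases
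\[
\alpha+\beta\asymp1+\tau^2K\asymp K,
\]
which gives the upper bound. If $\beta\notin[\alpha/2,2\alpha]$, then $\abs{\alpha-\beta}\ge(\alpha+\beta)/3\gtrsim K$. If $\beta\in[\alpha/2,2\alpha]$, then $\beta\asymp1$, so $K\asymp1$ and $\tau^2\asymp\beta/K\asymp1$. This gives the lower bound.

Thus $\abs{\nabla p_1}\asymp\abs{x}Kp_1$, which by Theorem \ref{main} is the stated estimate. Finally, $\abs{x}(1+d)\le1+2\abs{x}d$ shows that $\abs{x}K\le2(1+d)$.
\end{proof}

\section{Conclusion}

The proof explains the shape of (\ref{intro}). The factor $(1+d)^{-m}$ is the height of a Gaussian density on the center with standard deviation about $1+d$. The remaining factor is $g(1+d)$. It is comparable to $\min\{1+d,\sigma\}^{2n-1}$, the area of the part of a sphere of radius about $1+d$ that the first block $Y_1$ can reach. The separate regions in earlier proofs correspond to the relative sizes of $1$, $\sigma$ and $d$.

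We have not pursued asymptotics with exact constants, for which see \cite{li-htype,bruno-calzi}. For general groups of step two, the central variable is still conditionally Gaussian, but its covariance is a random matrix rather than a multiple of the identity. Extending the method would require a substitute for Section \ref{polar-sec} in that setting.

\end{document}
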